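\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\conv}{conv}

\newtheorem{introthm}{Theorem}[section]
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{introex}[introthm]{Example}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\title[Smooth Rational Curves via Newton Polygons]{Smooth Rational Curves in Toric Varieties via Newton Polygons}
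\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ilten and Levinson that matches the components of the Hilbert scheme of smooth degree $d$ rational curves in a projective toric variety with maximal smooth primitive Cayley structures. The proof includes their combinatorial criterion for smoothness. We deduce its hardest case from the fact that $\PP^1$ has no non-zero regular one-form. The exceptions in the criterion then all come from a single lattice triangle.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A rational curve in projective space is parametrized by binary forms, and a toric variety is cut out by binomials. One can therefore sort the rational curves in a toric variety by the way in which their forms factor. Extending the description of lines by Ilten and Zotine \cite{IZ}, Ilten and Levinson \cite{IL} used this to find the irreducible components of the Hilbert scheme of smooth rational curves. In this paper, we give a simpler proof of their theorem.

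Let us recall the statement. The ground field $\KK$ is algebraically closed of characteristic zero. A finite set $\A$ of lattice points determines a projective toric variety $X_\A$, which need not be normal. A factorization pattern is recorded by a \emph{Cayley structure} $\pi$, an affine-linear map from a face of $\A$ to a dilated simplex (see \S\ref{sec:cayley}). Cayley structures are partially ordered by restricting to faces and merging coordinates. Those satisfying explicit combinatorial conditions are called \emph{primitive} and \emph{smooth} (Definition \ref{defn:smooth}). For such $\pi$, let $Z_\pi$ be the closure in the Hilbert scheme of the family of general curves with pattern $\pi$.

\begin{introthm}[{\cite[Theorem 1.1]{IL}; see Corollary \ref{cor:main}}]\label{thm:intro}
For every $\A$ and every $d\geq 1$, the irreducible components of $\Hilb_{dm+1}(X_\A)$ whose general member is a smooth rational curve are exactly the sets $Z_\pi$, where $\pi$ is maximal among the smooth primitive Cayley structures of degree $d$. Two such Cayley structures give the same component if and only if they are equivalent.
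\end{introthm}

Most of the work lies in showing that the combinatorial conditions detect when the general parametrization is an embedding (Theorem \ref{thm:smooth}). The difficult case is when the image of $\pi$ is two-dimensional, so that a dimension count does not decide whether there is a node. In \cite[\S4.5]{IL} this case takes six lemmas. They compute the differential of a group action, extract short lattice relations from a binomial ideal, analyze these relations case by case, and reduce to plane conics and cubics.

We replace that argument by the following one. If there is no node in the torus, the general parametrization embeds $\PP^1$ in a smooth toric surface. An interior lattice point of the Newton polygon of the image would give a regular one-form on $\PP^1$, so there is no such point. The polygon then has width one or is twice the standard triangle. In other words, the curve is a graph or a conic, and these are precisely the two alternatives in the criterion.

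We also shorten two other steps. Cusps and nodes on the toric boundary both follow from one observation (Lemma \ref{lemma:general}), which also supplies the embedding just mentioned. The inclusions among the $Z_\pi$ are read off from an explicit closed set of parametrizations (Proposition \ref{prop:closed}), so no one-parameter degenerations need to be constructed.

Several ingredients come from earlier work. The definitions and the statements of Theorems \ref{thm:smooth} and \ref{thm:order} are from \cite{IL}, as are the factorization in Proposition \ref{prop:factor} and the dimension count in Lemma \ref{lemma:count}. Producing one-forms from interior lattice points goes back to Baker and Khovanskii \cite{Baker,Khovanskii}. The list of polygons without interior lattice points is classical \cite{Arkinstall,Rabinowitz}. For rational curves in toric surfaces and their Newton polygons, see \cite{Tyomkin,DS}. Closest to our embedding step is a lemma in \cite[\S2]{Shustin}, described there as known to experts, which uses the same parametrization to produce rational curves that are smooth along the toric boundary. Our contribution is to bring these ideas to bear on Theorem \ref{thm:intro}. None of the results just listed is assumed: we prove what we need of them, and otherwise use only standard facts.

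We fix notation in \S\ref{sec:prelim} and describe the space of parametrized curves in \S\ref{sec:maps}. The smoothness criterion is proved in \S\ref{sec:nodes}, and we pass to the Hilbert scheme in \S\ref{sec:hilb}. The following example shows the three possible behaviours in the two-dimensional case.

\begin{introex}[Powers of a line]\label{ex:powers}
Let $\A=\{e_0,e_1,e_2\}\subset\ZZ^3$, so that $X_\A=\PP^2$, and let $\pi(e_i)=d\,e_i$. Up to the torus action, the corresponding curve is $(\xi,\eta)=(z^d,(1-z)^d)$. For $d=1,2,3$ its equation is
\[
\xi+\eta=1,\qquad (1-\xi-\eta)^2=4\xi\eta,\qquad (1-\xi-\eta)^3=27\xi\eta.
\]
The first Newton polygon has width one and the second is twice the standard triangle. The third has the interior point $(1,1)$, which forces a node in the torus. Indeed, both primitive sixth roots of unity map to $(-1,-1)$.
\end{introex}

\section{Preliminaries}\label{sec:prelim}
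\subsection{Toric Varieties}\label{sec:toric}
Let $\A$ be a finite subset of a lattice. Its \emph{faces} are its intersections with the non-empty faces of $\conv\A$, including $\A$ itself. An \emph{affine relation} on a face $\tau$ is a vector $a\in\ZZ^\tau$ with $\sum a_u=0$ and $\sum a_uu=0$.

Let $T_\tau\subset\PP(\KK^\A)$ be the set of points $x$ with support exactly $\tau$ such that $\prod x_u^{a_u}=1$ for every affine relation $a$ on $\tau$. Under coordinatewise multiplication, this is a torus of dimension $\dim\tau$, and it acts on its closure $X_\tau$. Taking $\tau=\A$ gives the toric variety $X_\A$. We will use the orbit decomposition
\[
X_\tau=\bigsqcup_{\tau'\text{ a face of }\tau}T_{\tau'},
\]
see \cite[Chapter 5, \S1]{GKZ}. We do not distinguish in notation between a point and a coordinate vector for it.

\subsection{Cayley Structures}\label{sec:cayley}
Fix $d\geq1$. Write $e_0,\ldots,e_\ell$ for the standard basis of $\ZZ^{\ell+1}$, and $\Delta_\ell(d)$ for the set of vectors in $\ZZ_{\geq0}^{\ell+1}$ with coordinate sum $d$. A map $\pi:\tau\to\ZZ^{\ell+1}$ is \emph{affine-linear} if $\sum a_u\pi(u)=0$ for every affine relation $a$.

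\begin{defn}\label{defn:cayley}
A \emph{Cayley structure} of degree $d$ on a face $\tau$ is an affine-linear map $\pi:\tau\to\Delta_\ell(d)$, each coordinate of which vanishes somewhere on $\tau$ but not everywhere. Cayley structures that differ by a permutation of the coordinates are \emph{equivalent}.
\end{defn}

All Cayley structures below have degree $d$. There are finitely many of them, since $\ell+1\leq d\cdot\#\tau$.

\begin{defn}\label{defn:order}
For Cayley structures $\pi:\tau\to\Delta_\ell(d)$ and $\pi':\tau'\to\Delta_{\ell'}(d)$, write $\pi'\leq\pi$ if $\tau'$ is a face of $\tau$ and, for some map $\phi:\{0,\ldots,\ell\}\to\{0,\ldots,\ell'\}$,
\[
\pi'(u)=\sum_i\pi(u)_i\,e_{\phi(i)}\qquad\text{for all }u\in\tau'.
\]
\end{defn}

No coordinate of $\pi'$ is identically zero, so $\phi$ is onto. Hence $\pi\leq\pi'\leq\pi$ holds exactly when $\pi$ and $\pi'$ are equivalent.

\section{Cayley Structures and Parametrized Curves}\label{sec:maps}
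\subsection{Factoring Maps}
Let $\mathbf P$ be the projective space of non-zero tuples $F=(F_u)_{u\in\A}$ of binary forms of degree $d$. The tuples that have no common zero and map $\PP^1$ into $X_\A$ form a locally closed subset $\Mor\subset\mathbf P$.

Let $\pi:\tau\to\Delta_\ell(d)$ be a Cayley structure. For a tuple $\ff=(f_0,\ldots,f_\ell)$ of non-zero binary linear forms and $v\in\ZZ^{\ell+1}$, put $\ff^v=\prod f_i^{v_i}$. We define
\[
W_\pi=\left\{\big(x_u\ff^{\pi(u)}\big)_{u\in\A}\ :\ x\in X_\tau,\ \ff\text{ as above}\right\}\subset\mathbf P,
\]
where the entries with $u\notin\tau$ are zero. Let $W_\pi^\circ$ be the subset obtained from those $(x,\ff)$ for which $x\in T_\tau$ and the $f_i$ have distinct zeros.

If no $f_i$ vanishes at $y$, then $(\ff^{\pi(u)}(y))_{u\in\tau}$ is a point of $T_\tau$, since $\pi$ is affine-linear. So for any such $y$ and any non-zero $x\in\KK^\tau$,
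\begin{equation}\label{eqn:translate}
\big(x_u\ff^{\pi(u)}(y)\big)_u\in X_\tau\iff x\in X_\tau.
\end{equation}
In particular, every tuple in $W_\pi$ takes its values in the cone over $X_\tau$. A tuple in $W_\pi^\circ$ has no common zero, because each coordinate of $\pi$ vanishes somewhere. Thus $W_\pi^\circ\subset\Mor$.

\begin{prop}\label{prop:factor}
Every $F\in\Mor$ lies in $W_\pi^\circ$ for some Cayley structure $\pi$.
\end{prop}
\begin{proof}
For general $y$, the point $F(y)\in X_\A$ has support $\tau=\{u:F_u\neq0\}$. Hence $\tau$ is a face, and $\prod F_u^{a_u}=1$ for every affine relation $a$ on $\tau$. Choose one linear form $f_i$ for each point at which some $F_u$ with $u\in\tau$ vanishes, and factor $F_u=x_u\ff^{\pi(u)}$ with $x_u\in\KK^*$. Unique factorization gives $\sum a_u\pi(u)=0$ and $\prod x_u^{a_u}=1$, so $\pi$ is affine-linear and $x\in T_\tau$. Each $f_i$ divides some but not all of these $F_u$, so $\pi$ is a Cayley structure.
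\end{proof}

\subsection{Closures}
\begin{prop}\label{prop:closed}
The set $W_\pi$ is closed and irreducible. Moreover, $W_{\pi'}\subseteq W_\pi$ if and only if $\pi'\leq\pi$.
\end{prop}
\begin{proof}
Irreducibility holds because the pairs $(x,\ff)$ form an irreducible variety. Consider the pairs $(F,([f_i])_i)\in\mathbf P\times(\PP^1)^{\ell+1}$ such that $F$ takes its values in the cone over $X_\tau$, and $F_u$ is a scalar multiple of $\ff^{\pi(u)}$, possibly zero, for each $u\in\tau$. These are closed conditions. By \eqref{eqn:translate}, the projection of this projective set to $\mathbf P$ is $W_\pi$, which is therefore closed.

Suppose that $\pi'\leq\pi$. Given $\ff'$, set $f_i=f'_{\phi(i)}$. Then $\ff^{\pi(u)}=(\ff')^{\pi'(u)}$ for $u\in\tau'$. Since $X_{\tau'}\subseteq X_\tau$, we obtain $W_{\pi'}\subseteq W_\pi$.

Conversely, suppose that a tuple $(x'_u(\ff')^{\pi'(u)})_u\in W_{\pi'}^\circ$ equals $(x_u\ff^{\pi(u)})_u\in W_\pi$. Then $x\in X_\tau$ has support $\tau'$, so $\tau'$ is a face of $\tau$. If $\pi(u)_i>0$ for some $u\in\tau'$, then $f_i$ is proportional to a unique $f'_j$, and we set $\phi(i)=j$. For all other $i$, choose $\phi(i)$ arbitrarily. Comparing exponents shows that $\pi'\leq\pi$.
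\end{proof}

\section{Nodes and Cusps}\label{sec:nodes}
\subsection{The Smoothness Criterion}
Fix a Cayley structure $\pi:\tau\to\Delta_\ell(d)$ with image $\B$. Let $L\subset\ZZ^{\ell+1}$ be the lattice generated by the differences of elements of $\B$, and let $r\geq1$ be its rank. Elements of $L$ have coordinate sum zero. By Definition \ref{defn:cayley}, no coordinate vanishes identically on $L$.

A \emph{root} is a vector $e_i-e_j$ with $i\neq j$. We call $L$ \emph{conic} if it is generated by $\alpha-\beta$ and $\alpha-\gamma$ for some $\alpha,\beta,\gamma\in\Delta_\ell(2)$ with pairwise disjoint supports.

\begin{defn}\label{defn:smooth}
The Cayley structure $\pi$ is \emph{primitive} if $r\geq2$ or $L$ is generated by a root. A primitive $\pi$ is \emph{cuspidal} if
\begin{itemize}
\item[(C)] for some $i$ and some $v\in\B$, we have $v_i=0$, while $v'_i\geq2$ for all $v'\in\B\setminus\{v\}$.
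\end{itemize}
It is \emph{nodal} if one of the following holds:
\begin{itemize}
\item[(N1)] for some $i\neq j$ and some $v\in\B$, we have $v_i=v_j=0$, while $v'_i,v'_j>0$ for all $v'\in\B\setminus\{v\}$;
\item[(N2)] $r=2$, and $L$ contains no root and is not conic.
\end{itemize}
It is \emph{smooth} if none of (C), (N1), (N2) holds.
\end{defn}

\begin{rem}
These are the notions of \cite[\S4.1]{IL}, in different words. If $L$ is generated by a root then $\ell=1$, since no coordinate vanishes on $L$. So $\pi$ fails to be primitive exactly when $r=1<\ell$, or $\ell=1$ and $L\subset k\ZZ^2$ for some $k>1$. For the same reason, the supports of $\alpha,\beta,\gamma$ for a conic $L$ cover $\{0,\ldots,\ell\}$. According to how many of these supports are singletons, $L$ is generated, up to permuting coordinates, by one of the pairs
\[
\begin{array}{ll}
(1,1,-1,-1,0,0),\ (1,1,0,0,-1,-1);\quad & (2,-1,-1,0,0),\ (2,0,0,-1,-1);\\
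(2,-2,0,0),\ (2,0,-1,-1); & (2,-2,0),\ (2,0,-2).
\end{array}
\]
These are the first four exceptional lattices of \cite[Table 1]{IL}. The fifth and last is generated by $(2,-2,0)$ and $(2,-1,-1)$. It contains a root, so listing it does not change (N2).
\end{rem}

Suppose that the $f_i$ have distinct zeros $\bp=(P_0,\ldots,P_\ell)$, and let
\[
\rho=\rho_{\pi,\ff}=\big(\ff^{\pi(u)}\big)_{u\in\tau}:\PP^1\to X_\tau.
\]
Rescaling the $f_i$ only translates $\rho$ by an element of $T_\tau$, so the properties below depend only on $\bp$. We say that a map from $\PP^1$ is \emph{ramified} at a point if its differential vanishes there. An injective, unramified morphism from $\PP^1$ to a variety is a closed immersion.

\begin{thm}\label{thm:smooth}
Let $\bp$ be general. Then $\rho$ is birational onto its image if and only if $\pi$ is primitive. In that case,
\begin{enumerate}
\item $\rho$ is ramified somewhere if and only if $\pi$ is cuspidal;
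\item $\rho$ fails to be injective if and only if $\pi$ is nodal.
\end{enumerate}
In particular, $\rho$ is a closed immersion if and only if $\pi$ is primitive and smooth.
\end{thm}
\noindent The proof is completed at the end of \S\ref{sec:ranktwo}.

We call the $P_i$ \emph{marked points} and set $U=\PP^1\setminus\{P_0,\ldots,P_\ell\}$. For $w\in L$, the expression $\ff^w$ is a rational function on $\PP^1$ with divisor $\sum w_iP_i$. It is non-constant if $w\neq0$, and it has degree one exactly when $w$ is a root. The ratios of the coordinates of $\rho$ generate the group of all these functions. Thus $\rho$ identifies two points of $U$, or is ramified at a point of $U$, if and only if the same is true of every $\ff^w$.

\subsection{Marked Points}
\begin{lemma}\label{lemma:general}
Fix a non-zero $w\in L$. For general $\bp$, the function $\ff^w$ is unramified at the points $P_i$ with $w_i=0$, and it takes distinct values at them.
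\end{lemma}
\begin{proof}
The conditions are open, so it suffices to satisfy them once. The function $\ff^w$ involves only the $P_k$ with $w_k\neq0$; choose these first. Being non-constant, $\ff^w$ has finite fibers and, in characteristic zero, finitely many ramification points. Now place the remaining marked points in distinct fibers, away from the ramification.
\end{proof}

\begin{lemma}\label{lemma:marked}
Let $\bp$ be general. Then $\rho$ is ramified at some marked point if and only if \textup{(C)} holds. It identifies some marked point with another point of $\PP^1$ if and only if \textup{(N1)} holds.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma:general} to all differences of distinct elements of $\B$. Let $\B_i=\{v\in\B:v_i=0\}$, a non-empty proper subset of $\B$, and pick $v\in\B_i$. Near $P_i$, the non-constant affine coordinates of $\rho$ are the $\ff^{v'-v}$ with $v'\in\B\setminus\{v\}$. Such a function is ramified at $P_i$ if $v'_i\geq2$ and unramified if $v'_i=1$. By Lemma \ref{lemma:general}, it is also unramified if $v'_i=0$. This proves the first claim.

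The point $\rho(P_i)$ has support $\pi^{-1}(\B_i)\neq\tau$. Hence it is not in $\rho(U)$, and it can equal $\rho(P_j)$ for $j\neq i$ only if $\B_i=\B_j$. If $\B_i=\B_j=\{v\}$, which is condition (N1), then the two images agree. If $\B_i=\B_j$ has a second element $v'$, then $\ff^{v'-v}$ separates $P_i$ from $P_j$ by Lemma \ref{lemma:general}.
\end{proof}

\subsection{Unmarked Points}
\begin{lemma}\label{lemma:count}
Let $\bp$ be general. If $r\geq2$, then $\rho|_U$ is unramified and identifies only finitely many pairs of distinct points. If $r\geq3$, then $\rho|_U$ is injective.
\end{lemma}
\begin{proof}
Fix $Q\in\PP^1$ and a coordinate $z$ with $z(Q)=\infty$. Suppose $Q$ is unmarked, and put $z_i=z(P_i)$. Up to a constant factor,
\[
\ff^w=\prod_i(z-z_i)^{w_i}=1-\Big(\sum_iw_iz_i\Big)z^{-1}+O(z^{-2}).
\]
So $\rho$ is ramified at $Q$ exactly when $\sum w_iz_i=0$ for all $w\in L$. If $Q'$ is a second unmarked point and we arrange that $z(Q')=0$, then $\rho(Q)=\rho(Q')$ exactly when $\prod z_i^{w_i}=1$ for all $w\in L$. The first condition defines a linear subspace of $\KK^{\ell+1}$ and the second a subgroup of $(\KK^*)^{\ell+1}$, each of dimension $\ell+1-r$.

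Now let $Q$ and $Q'$ vary. The pairs $(\bp,Q)$ satisfying the first condition form a set of dimension at most $\ell+2-r$, and the triples $(\bp,Q,Q')$ satisfying the second form a set of dimension at most $\ell+3-r$. The claims follow by projecting to the $(\ell+1)$-dimensional space of all $\bp$.
\end{proof}

\subsection{Newton Polygons and the Rank Two Case}\label{sec:ranktwo}
We begin with the classical description of polygons without interior lattice points.

\begin{lemma}\label{lemma:polygon}
Let $\Gamma\subset\RR^2$ be the convex hull of finitely many lattice points, with no lattice point in its interior. After an affine automorphism of $\ZZ^2$, either $\Gamma\subset\RR\times[0,1]$, or $\Gamma$ is the triangle with vertices $(0,0)$, $(2,0)$, $(0,2)$.
\end{lemma}
\begin{proof}
We may assume that $\dim\Gamma=2$. Suppose first that some edge has lattice length $a\geq2$. Move it to $[0,a]\times\{0\}$, with $\Gamma$ above it, and let $(b,h)$ be a highest vertex. If $h=1$ we are done. Otherwise, let $\Gamma'\subseteq\Gamma$ be the triangle spanned by this edge and this vertex. At height one, its interior is an open interval with left endpoint $b/h$ and length $a(1-1/h)\geq1$. This interval contains no integer, so $a=h=2$ and $b$ is even. After a shear, $b=0$. The midpoints of the three edges of $\Gamma'$ are then lattice points, so they lie on the boundary of $\Gamma$. A supporting line of $\Gamma$ through such a midpoint contains the whole edge, so $\Gamma=\Gamma'$.

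If there is no such edge, then every lattice point of $\Gamma$ is a vertex. Three consecutive vertices span a triangle of area $1/2$ by Pick's formula, so we may take them to be $(1,0)$, $(0,0)$, $(0,1)$. Any further vertex $(b,c)$ has $b,c\geq1$, and
\[
(1,1)=\frac{(b,c)+(c-1)\cdot(1,0)+(b-1)\cdot(0,1)}{b+c-1}
\]
is a convex combination. So $(1,1)$ lies in $\Gamma$ and is a vertex, which forces $(b,c)=(1,1)$. Hence $\Gamma\subseteq[0,1]^2$.
\end{proof}

\begin{prop}\label{prop:ranktwo}
Let $r=2$ and let $\bp$ be general. Then $\rho|_U$ is injective if and only if $L$ contains a root or is conic.
\end{prop}
\begin{proof}
If $w\in L$ is a root, then $\ff^w$ is already injective. If $L$ is conic, then the quadratic forms $\ff^\alpha,\ff^\beta,\ff^\gamma$ are linearly independent for general $\bp$, since they specialize to the squares of three pairwise independent linear forms. They therefore embed $\PP^1$ as a conic, and their ratios separate the points of $U$.

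Conversely, suppose that $\rho|_U$ is injective. Let $T=\spec\KK[L]$, with characters $\chi^w$, and define $\iota:U\to T$ by $\iota^*\chi^w=\ff^w$. This map is injective, and it is unramified by Lemma \ref{lemma:count}.

\emph{Step 1: $\iota$ extends to an embedding of $\PP^1$ in a smooth surface.}
The non-zero function $w\mapsto w_i$ on $L$ is a positive multiple of a surjection $\nu_i:L\to\ZZ$. Let $S$ be the toric surface whose fan consists of the origin and the rays through the $\nu_i$. It is the union of $T$ and curves $D_i$, where $D_i$ and $D_j$ coincide if $\nu_i=\nu_j$ and are disjoint otherwise. If $w,w'$ is a basis of $L$ with $\nu_i(w)=0$ and $\nu_i(w')=1$, then $(\chi^w,\chi^{w'})$ identifies the open set $T\cup D_i$ with $\KK^*\times\KK$, and $D_i$ with $\KK^*\times\{0\}$.

In this chart $\iota=(\ff^w,\ff^{w'})$, so $\iota$ extends over $P_i$ and sends it to $(\ff^w(P_i),0)\in D_i$. Any other marked point $P_j$ mapping to $D_i$ also has $w_j=0$. By Lemma \ref{lemma:general}, $\iota$ is unramified at $P_i$ and separates it from all such $P_j$. Hence $\iota$ embeds $\PP^1$ as a closed curve $C\subset S$.

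\emph{Step 2: the Newton polygon has no interior lattice point.}
Let $g\in\KK[L]$ be an irreducible equation for $C\cap T$, with Newton polygon $\Gamma\subset L\otimes\RR$. Suppose that $a\in L$ is interior to $\Gamma$, and consider
\[
\omega=\frac{\chi^a}{g}\cdot\frac{d\xi}{\xi}\wedge\frac{d\eta}{\eta},
\]
where $\xi,\eta$ are the characters of a basis of $L$. The choice of basis affects only the sign. In the above chart, we see that along $D_i$ the last factor has a simple pole, while $\chi^a/g$ vanishes to order $\nu_i(a)-\min_\Gamma\nu_i\geq1$. Thus $\omega$ has a simple pole along $C$ and no other pole on $S$. Since $S$ and $C$ are smooth, the residue of $\omega$ is a non-zero regular one-form on $C\cong\PP^1$. No such form exists.

\emph{Step 3: the curve is a graph or a conic.}
By Lemma \ref{lemma:polygon}, we may multiply $g$ by a monomial and choose a basis $w,w'$ of $L$ so that, with $\xi=\chi^w$ and $\eta=\chi^{w'}$, either $g=g_0(\xi)+g_1(\xi)\eta$ or $g$ is a quadratic polynomial in $\xi,\eta$.

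In the first case $g_1\neq0$, since $\xi$ is non-constant on $C$. So $\xi$ generates the function field of $C$. This means that $\ff^w$ has degree one, and $w$ is a root.

In the second case, $(1:\ff^w:\ff^{w'})$ maps $\PP^1$ birationally onto a plane conic. Set $\alpha_i=\max\{0,-w_i,-w'_i\}$, $\beta=\alpha+w$, and $\gamma=\alpha+w'$. The forms $\ff^\alpha,\ff^\beta,\ff^\gamma$ define the same map and have no common zero, so they have degree two. If two of the distinct vectors $\alpha,\beta,\gamma\in\Delta_\ell(2)$ have overlapping supports, their difference is a root. Otherwise $L$ is conic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Suppose that $L=\ZZ w$. If $w$ is not a root, then $\rho$ factors through the map $\ff^w$ of degree at least two, so it is not birational. If $w$ is a root, then $\rho|_U$ is injective and unramified. If instead $r\geq2$, then $\rho|_U$ is generically injective and unramified by Lemma \ref{lemma:count}. By the same lemma and Proposition \ref{prop:ranktwo}, it fails to be injective exactly when (N2) holds. Lemma \ref{lemma:marked} accounts for the marked points.
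\end{proof}

\section{Components of the Hilbert Scheme}\label{sec:hilb}
\subsection{Forgetting the Parametrization}
The closed immersions form an open subset $\Emb\subseteq\Mor$, over which the universal map $\PP^1\times\Emb\to X_\A\times\Emb$ is a closed immersion \cite[Proposition 4.6.7]{EGA}. Taking images thus gives a morphism
\[
q:\Emb\to\Hilb_{dm+1}(X_\A).
\]
Its image $H$ is the set of smooth rational curves of degree $d$, and its non-empty fibers are the orbits of $\PGL_2$ acting by reparametrization.

\begin{lemma}\label{lemma:quotient}
The set $H$ is open in $\Hilb_{dm+1}(X_\A)$, and $q$ maps closed $\PGL_2$-invariant subsets of $\Emb$ to closed subsets of $H$.
\end{lemma}
\begin{proof}
It suffices to show that $q(V)$ is open in the Hilbert scheme for every invariant open $V\subseteq\Emb$. We use the standard fact that a flat projective family with fiber $\PP^1$ at some point is trivial over an \'etale neighbourhood of that point \cite[\S8]{Brauer}. Given $h\in q(V)$, let $e:Y\to\Hilb_{dm+1}(X_\A)$ be such a neighbourhood for the universal family. The trivialization gives a morphism $s:Y_{\mathrm{red}}\to\Emb$ with $q\circ s=e$. Since $V$ is invariant, $q(V)\cap e(Y)=e(s^{-1}(V))$. This is an open neighbourhood of $h$, because \'etale maps are open.
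\end{proof}

For a Cayley structure $\pi$, set $E_\pi=W_\pi\cap\Emb$. This is open in $W_\pi$, so it is non-empty exactly when it contains $x\cdot\rho_{\pi,\ff}$ for general $x\in T_\tau$ and general $\ff$. By Theorem \ref{thm:smooth},
\begin{equation}\label{eqn:nonempty}
E_\pi\neq\emptyset\iff\pi\text{ is primitive and smooth}.
\end{equation}
For such $\pi$, we let $Z_\pi$ be the closure of $q(E_\pi)$. Equivalently, it is the closure of the family of curves $x\cdot\rho_{\pi,\ff}(\PP^1)$ with $x\in T_\tau$ and $\bp$ general, which is the definition in \cite[\S5.1]{IL}. The set $E_\pi$ is $\PGL_2$-invariant. By Proposition \ref{prop:closed}, it is irreducible, dense in $W_\pi$, and closed in $\Emb$. Lemma \ref{lemma:quotient} then gives $Z_\pi\cap H=q(E_\pi)$.

\subsection{Irreducible Components}
\begin{thm}\label{thm:order}
For smooth primitive Cayley structures $\pi$ and $\pi'$, the inclusion $Z_{\pi'}\subseteq Z_\pi$ holds exactly when $\pi'\leq\pi$.
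\end{thm}
\begin{proof}
We have $E_\pi=q^{-1}(Z_\pi)=W_\pi\cap\Emb$, while $Z_\pi$ and $W_\pi$ are the closures of $q(E_\pi)$ and $E_\pi$. The same holds for $\pi'$. Hence
\[
Z_{\pi'}\subseteq Z_\pi\iff E_{\pi'}\subseteq E_\pi\iff W_{\pi'}\subseteq W_\pi,
\]
and Proposition \ref{prop:closed} applies.
\end{proof}

\begin{cor}\label{cor:main}
Sending $\pi$ to $Z_\pi$ is a bijection from the maximal smooth primitive Cayley structures of degree $d$, taken up to equivalence, to the irreducible components of $\Hilb_{dm+1}(X_\A)$ whose general member is a smooth rational curve.
\end{cor}
\begin{proof}
Since $H$ is open, the components in question are the closures of the irreducible components of $H$. By Proposition \ref{prop:factor} and \eqref{eqn:nonempty}, $H$ is the union of the finitely many irreducible closed subsets $Z_\pi\cap H$ with $\pi$ smooth and primitive. Its components are the maximal sets in this collection. By Theorem \ref{thm:order}, these come from the maximal $\pi$, and $Z_\pi=Z_{\pi'}$ exactly when $\pi$ and $\pi'$ are equivalent.
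\end{proof}

\begin{rem}
By Proposition \ref{prop:closed} and \eqref{eqn:nonempty}, any Cayley structure lying above a smooth primitive one is itself smooth and primitive. Maximality in Corollary \ref{cor:main} may therefore be taken among all Cayley structures of degree $d$.
\end{rem}

\end{document}
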